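\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\bE{{\mathbf E}}
\def\bv{{\mathbf v}}
\def\cG{{\mathcal G}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}
\def\cB{{\mathcal B}}
\def\Sel{{\rm Sel}}
\def\GL{{\rm GL}}
\def\area{{\rm area}}
\def\lcm{{\rm lcm}}
\def\eps{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\vspace{2ex}}

\title{The root number varies on almost every elliptic surface over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order the elliptic surfaces $y^2=x^3+a(t)x+b(t)$ of a given degree by height. We show unconditionally that $100\%$ of them have rational fibres of both root numbers. Using the recently announced Selmer converse theorem, we also show that $100\%$ of them have fibres of rank one over a prescribed quadratic field, and that $100\%$ of Weierstrass fibrations over $\P^n$, $n\ge2$, have fibres of rank one over $\Q$.
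\end{abstract}

\tableofcontents

\section{Introduction}

Write $E_{A,B}$ for the curve $y^2=x^3+Ax+B$, and put $\Delta(A,B)=4A^3+27B^2$. Fix $n,h\ge1$, and let $V$ be the space of pairs $v=(a,b)$ of forms of degrees $4h$ and $6h$ in $n+1$ variables. Such a pair defines a Weierstrass fibration over $\P^n$, whose fibre at a primitive vector $t\in\Z^{n+1}$ is $E_{a(t),b(t)}$. For $n=1$ these are the elliptic surfaces over $\P^1$ with a section; the general one is rational if $h=1$ and K3 if $h=2$. The {\it height} of $v\in V(\Z)$ is
$$H(v)=\max\{|a|^3,|b|^2\},$$
where $|\cdot|$ is the largest absolute value of a coefficient. A statement holds for $100\%$ of $v$ if the proportion of $v$ with $H(v)<X$ satisfying it tends to $1$.

Half of all elliptic curves are expected to have root number $-1$ and rank one. Bhargava and Shankar \cite{BS3,BS5} proved that each root number occurs for a positive proportion, and Bhargava and Skinner \cite{BSk} proved that a positive proportion have rank one. The same variation is expected along every elliptic surface with a multiplicative fibre, and it underlies the conjectures on density of rational points on such surfaces \cite{Maz,Roh}. It fails on certain special surfaces \cite{CS}.

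The cited proofs change the root number by a quadratic twist, and this is impossible inside a typical surface. Indeed, no fibre has additive reduction at a prime $p\ge5$ that does not divide the resultant of $a$ and $b$. The work of Manduchi \cite{Man}, Helfgott \cite{Hel} and Desjardins \cite{Des} on individual surfaces applies unconditionally when the multiplicative locus has small degree or special shape. For a typical surface that locus is irreducible of degree $12h$, and their results then require Chowla's conjecture and the squarefree conjecture. Theorems on Chowla's conjecture for random polynomials \cite{BST,Ter} do not help, since the forms $4a^3+27b^2$ lie in a proper subvariety of the forms of degree $12h$. For recent work on other families, see \cite{Bor,Diao}.

Our main theorem removes these hypotheses for almost all surfaces. Throughout,
$$T=\exp(\log X/\log\log\log X),$$
$U$ is a fixed nonempty open subset of $\P^n(\R)\times\prod_p\P^n(\Q_p)$, and $U(T)$ is the set of rational points of $U$ of height at most $T$.

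\begin{theorem}\label{main}
Let $n=1$, $h\ge1$ and $\eps>0$. For $100\%$ of $v$, each of $+1$ and $-1$ is the root number of at least $T^{2-\eps}$ of the fibres over $U(T)$.
\end{theorem}

So almost every elliptic surface has fibres whose $L$-function vanishes at $1$. By \cite{DD}, these fibres have infinite $p^\infty$-Selmer group for every $p$. In two settings we obtain rational points.

\begin{theorem}\label{quad}
Let $n=1$ and $h\ge1$, let $K$ be a quadratic field, and let $\eta(X)\to0$. For $100\%$ of $v$, at least $\eta(X)T^2$ of the fibres over $U(T)$ have algebraic and analytic rank one over $K$.
\end{theorem}

\begin{theorem}\label{higher}
Let $n\ge2$ and $h\ge1$, and let $\eta(X)\to0$. For $100\%$ of $v$, at least $\eta(X)T^{n+1}$ of the fibres over $U(T)$ have algebraic and analytic rank one over $\Q$. The same holds for rank zero.
\end{theorem}

For example, $100\%$ of the Weierstrass Calabi--Yau threefolds over $\P^2$ (the case $h=3$) have infinitely many rational points off the zero section.

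These results have limits. They do not prove equidistribution of root numbers, nor that the average rank of elliptic curves is $1/2$. They give finitely many fibres on each variety, so they do not give Zariski density. The fibres of root number $-1$ in Theorem~\ref{main} have positive rank over $\Q$ if their Tate--Shafarevich groups are finite, which we do not prove. Finally, Theorems~\ref{quad} and~\ref{higher} use the converse theorem of the preprint \cite{OAI}; without it they hold with $5^\infty$-Selmer corank in place of rank. Theorem~\ref{main} uses neither that theorem nor any Selmer average.

\section{Method of proof}\label{method}

The fibres of a given surface occupy only part of the $p$-adic moduli space at each small prime $p$. To treat $100\%$ of surfaces we must therefore find suitable curves in arbitrarily small adelic regions, using only local conditions that a typical surface can meet.

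A {\it cell} $\Omega$ consists of an integer $N\ge5$, a class $\bar z\in(\Z/R\Z)^2$ where $R=(N!)^N$, and a square $S\subset\R^2$ of side $2\rho$. All squares are parallel to the axes. Put $\cZ=\bar z+R\widehat\Z^2$. For a large parameter $Z$, put $(A,B)^\natural=(A/Z^2,B/Z^3)$ and
$$\Omega(Z)=\{(A,B)\in\Z^2\cap\cZ:(A,B)^\natural\in S\}.$$
The cell is {\it regular} if:
\begin{itemize}
\item for each $p\le N$, on the projection of $\cZ$ to $\Z_p^2$, the quantities $A,B,\Delta$ are nonzero with constant valuations and square classes, and the local root number of each quadratic twist of $E_{A,B}$ is constant;
\item $A,B,\Delta$ do not vanish on the closure of $S$, and $\sup_S|\Delta|\le2\inf_S|\Delta|$.
\end{itemize}
Given a function $g$ on $\Omega(Z)$, a square $S'\subset S$ and a multiple $Q$ of $R$, define a function on $\cZ$ by
$$g_{S',Q}(y)=\frac{Q^2}{Z^5\area(S')}\sum_{\substack{(A,B)^\natural\in S'\\(A,B)\equiv y\ (Q)}}g(A,B).$$
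If $Q\mid Q'$, then $g_{S',Q}$ is the conditional expectation of $g_{S',Q'}$ given $y\bmod Q$. The constant $g_{S,R}$ is the {\it mass} of $g$. We write $\|\cdot\|$ for the $L^2$-norm with respect to the uniform probability measure on $\cZ$, or on $S\times\cZ$.

Fix $\delta=1/100$, and let $L(Z)$ be either $1$ or $L_0(Z)=\exp(10\log Z/\log\log Z)$. Call $\cG\subset\Z^2$ {\it $(n,L)$-abundant} if there is a constant $C$ with the following property. For every regular cell with $N\ge C$ there are a multiplicative function $\theta\ge0$ and, for all large $Z$, a function $g\ge0$ supported on $\cG\cap\Omega(Z)$, such that:
\begin{itemize}
\item[(a)] $g$ has mass at least $1/C$, and $g\ll_\Omega L(Z)$;
\item[(b)] $\|g_{S',Rr}\|^2\le C\psi(r)$ for all $r\le Z^\delta$ and all $S'$ of side at least $Z^{-\delta}$, where $\psi(r)=\sum_{e\mid r}\theta(e)$;
\item[(c)] $\theta$ is supported on integers prime to $R$, and $\sum_e\theta(e)e^{-n}\le C$; apart from finitely many prime powers, $\theta(p)\le3/p$ and $\theta(p^j)=0$ for $j\ge2$.
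\end{itemize}
The constant $C$ must not depend on the cell. Roughly, the sum in (c) is bounded when the local conditions used have codimension at most $n$.

\begin{theorem}\label{crit}
Suppose $\cG$ is $(n,L)$-abundant, and let $\eta(X)\to0$. Then for $100\%$ of $v$ there are at least $\eta(X)T^{n+1}/L(X)$ points $t\in U(T)$ with $v(t)\in\cG$.
\end{theorem}

We prove this in Section~\ref{equi} by a second moment argument. Such arguments for random varieties appear in \cite{BLS,SS}. Here we know no asymptotic formula for $\cG$, and in its place we use a density point together with an orthogonality argument like Elliott's dual of the Tur\'an--Kubilius inequality. Since $L_0(X)=T^{o(1)}$, Theorems~\ref{main}--\ref{higher} follow from Theorem~\ref{crit} and the next result.

\begin{theorem}\label{abund}
\begin{itemize}
\item[\rm(i)] The pairs $(A,B)$ for which $E_{A,B}$ has a given root number form a $(1,L_0)$-abundant set.
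\item[\rm(ii)] Those for which $E_{A,B}$ has algebraic and analytic rank one over a given quadratic field form a $(1,1)$-abundant set.
\item[\rm(iii)] Those for which $E_{A,B}$ has algebraic and analytic rank one $($or zero$)$ over $\Q$ form an $(n,1)$-abundant set for every $n\ge2$.
\end{itemize}
\end{theorem}

Part (i) is the main point. The root number contains the M\"obius function of $4A^3+27B^2$, whose sign a sieve cannot control; compare the conditional results of \cite{Mer}. In Section~\ref{four} we instead construct quadruples of curves in one cell whose root numbers have product $-1$. In Section~\ref{count} we show that there are many such quadruples. Multiplicative identities among values of quadratics have been used to find sign changes of the Liouville function \cite{BCG,Ter}. Ours has enough parameters to give $Z^{5-o(1)}$ curves, with the four members of each quadruple adelically close.

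Parts (ii) and (iii) adapt the pairing of a curve with a twist from \cite{BS3,BSk}. They use three further inputs. A family of elliptic curves is {\it large} if it is defined by congruence conditions which, at every sufficiently large prime $p$, allow all $(A,B)$ with $p^2\nmid\Delta$.

\begin{theorem}[Bhargava--Shankar {\cite[Thm.~31]{BS5}}]\label{BS}
Fix a large family and a closed rectangle in $\R^2$ on which $\Delta\ne0$. As $Z\to\infty$, the average of $\#\Sel_5(E_{A,B})$ over the members with $(A,B)^\natural$ in the rectangle is at most $6+o(1)$.
\end{theorem}

This is stated in \cite{BS5} for regions of bounded height, and the proof gives the form above. One restricts the real fundamental set to the elements with invariants in the rectangle. The estimates for the cusp and for reducible points are upper bounds, so they persist. Davenport's lemma applies to the smaller semialgebraic region, whose volume is proportional to the area of the rectangle by the same Jacobian formula.

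\begin{theorem}[Dokchitser--Dokchitser \cite{DD}]\label{DD}
If $E(\Q)[p]=0$, then the root number of $E/\Q$ is $w(E)=(-1)^{\dim\Sel_p(E)}$.
\end{theorem}

\begin{theorem}[\cite{OAI}; see also \cite{Notes}]\label{conv}
If the $p^\infty$-Selmer group of $E/\Q$ has corank $0$ or $1$ for some prime $p$, then the algebraic and analytic ranks of $E$ equal that corank.
\end{theorem}

\section{A criterion for the root number to change sign}\label{four}

\subsection{A four-term identity}

\begin{lemma}\label{identity}
Let $x_1,D,m,u,d,d',q,q'$ be integers with
$$x_1^2+D=dmu,\qquad d-d'=qq',\qquad d'\ne0,\qquad (d',qm)=1.$$
Put $x_2=x_1+qm$ and $x_3=x_1+q'u$, and suppose $d'\mid x_2^2+D$. Then $k=(x_2+x_3)/d'$ is an integer. With $x_4=dk-x_1$, $m'=m+q'k$ and $u'=u+qk$, we have $x_4=x_2+q'u'=x_3+qm'$ and
\begin{equation}\label{rows}
\begin{aligned}
x_1^2+D&=d\,m\,u,&\qquad x_2^2+D&=d'\,m\,u',\\
x_3^2+D&=d'\,m'\,u,&\qquad x_4^2+D&=d\,m'\,u'.
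\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have
$$x_2^2+D=m(du+2qx_1+q^2m)=m\bigl(d'u+q(x_2+x_3)\bigr).$$
This shows that $k$ is an integer and gives the second equation of \eqref{rows}. The third follows by exchanging $(m,q)$ with $(u,q')$. From $d'k=2x_1+qm+q'u$ we get $x_4=x_1+qm+q'u+qq'k$, which gives both expressions for $x_4$. Finally,
$$m'u'=mu+k(d'k-2x_1)+qq'k^2=mu-2kx_1+dk^2,$$
so $dm'u'=(dk-x_1)^2+D$.
\end{proof}

\subsection{The product of four root numbers}

We apply the lemma with $D=12A^3$ and $x_i=9B_i$, so that $x_i^2+D=3\Delta(A,B_i)$. Fix a regular cell and primes $\ell,d'>N$ with
$$\ell\equiv3\pmod4,\qquad d'\equiv1\pmod4,$$
and put $d=\ell^2$. For $e\in\{d,d'\}$, say that $(A,B)$ is {\it $e$-clean} if $(A,dd')=1$, $e\mid\Delta$, and $\Delta/e$ is prime to $dd'$ and is not divisible by $p^2$ for any prime $p>N$.

\begin{proposition}\label{product}
Let $(A,B_1),\dots,(A,B_4)\in\Omega(Z)$ be related as in Lemma~$\ref{identity}$. Suppose the first and fourth pairs are $d$-clean and the other two are $d'$-clean. Then
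$$\prod_{i=1}^4w(E_{A,B_i})=-1.$$
In particular, both root numbers occur among the four curves.
\end{proposition}

\begin{proof}
Let $p>N$ divide $\Delta(A,B_i)$. Cleanness implies $p\nmid A$, so the reduction at $p$ is multiplicative. It is split exactly when $-c_6=864B_i$ is a square modulo $p$. The local root number is therefore $-\bigl(\frac{6B_i}p\bigr)$; see \cite{Roh}. Let $s_i(c)$ be the product of these local root numbers over the primes $p>N$ dividing $c$.

By cleanness, no prime $p>N$ divides two of the three factors in any one equation of \eqref{rows}. By regularity, the places $p\le N$ and $\infty$ contribute the same sign to all four curves. So the product of the four root numbers is
$$s_1(m)s_2(m)\cdot s_1(u)s_3(u)\cdot s_2(u')s_4(u')\cdot s_3(m')s_4(m')\cdot s_1(d)s_4(d)\cdot s_2(d')s_3(d').$$
Lemma~\ref{identity} gives $x_1\equiv x_2\ (m)$, $x_1\equiv x_3\ (u)$, $x_2\equiv x_4\ (u')$ and $x_3\equiv x_4\ (m')$. Hence each of the first four pairs has product $1$. It also gives $x_1\equiv-x_4\ (d)$ and $x_2\equiv-x_3\ (d')$. Hence the last two pairs contribute $\bigl(\frac{-1}\ell\bigr)\bigl(\frac{-1}{d'}\bigr)=-1$.
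\end{proof}

To keep the four curves in one cell we shall take $d\equiv d'\pmod4$. The sign $-1$ survives because $\ell$ divides $d$ twice but enters the root number once.

\section{Equidistribution of fibres}\label{equi}

This section proves Theorem~\ref{crit}. Implied constants may depend on $n,h,U$ and the constant $C$; dependence on the cell is indicated.

\subsection{Choice of a cell}

By weak approximation, $U$ contains a rational point. A change of variables in $\GL_{n+1}(\Z)$ moves it to $e_0=(1,0,\dots,0)$, and changes all heights by bounded factors. We shall use only that $T\to\infty$, $T=X^{o(1)}$ and $L(X)=T^{o(1)}$, so we may rescale $X$ and $T$ by constants. It thus suffices to show that the set $\cB_X$ of $v$ with $H(v)<X$ and
$$\#\{t\in U(2T):v(t)\in\cG\}<\eta(X)T^{n+1}/L(X)$$
has density tending to $0$. Suppose it does not.

Put $Y=X^{1/6}$, $Z=YT^{2h}$ and $v^\natural=(a/Y^2,b/Y^3)$, so that $v(t)^\natural=v^\natural(t/T)$. Embed $V(\Z)$ in $V(\R)\times V(\widehat\Z)$ by $v\mapsto(v^\natural,v)$. Normalized counting measure tends to Haar measure. Along some sequence of $X$, its restriction to $\cB_X$ tends weakly to $\beta$ times Haar measure, where $0\le\beta\le1$ and $\beta$ is not almost everywhere zero. Choose $\kappa>0$ such that $\{\beta\ge\kappa\}$ has positive measure.

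Take a point $(v_\infty,\bar v)$ of this set, outside a null set specified below. Let $\Omega$ be the cell with $\bar z=\bar v(e_0)\bmod R$ and with $S$ centred at $v_\infty(e_0)$.

For almost every point, this cell is regular once $N$ is large and $\rho$ is small. Indeed, by the Borel--Cantelli lemma, $A$, $B$ and $\Delta$ have valuation at most $1$ at $\bar v(e_0)$ for all but finitely many $p$. For such $p\ge5$ the data in the definition of regularity are determined modulo $p^2$. At the other primes they are locally constant (for root numbers see \cite{Hel}).

Fix a smooth $\phi:\R\to[0,1]$ supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Define $\Phi(x)=\prod_j\phi((x_j-v_{\infty,j})/\rho)$ on $V(\R)$. Let $\E$ denote the average over integral $v\equiv\bar v\pmod R$ with weight $\Phi(v^\natural)$. Let $\bv=(\bv_\infty,\bv_f)$ be the corresponding adelic random variable: $\bv_\infty$ has density proportional to $\Phi$, and $\bv_f$ is independent of it and uniform on $\bar v+RV(\widehat\Z)$. Write $\bE$ for its expectation, and put $\bv(t)=(\bv_\infty(t/T),\bv_f(t))$.

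Let $\xi>0$ be a small constant, to be chosen in terms of $n,h,U,C$. By martingale convergence and the Lebesgue density theorem, for almost every starting point we can take $N$ large and then $\rho$ small so that
\begin{equation}\label{dense}
\bE\,1_{\beta(\bv)<\kappa}\le\xi.
\end{equation}
We may also arrange that
$$\cT=\{t\in\Z^{n+1}\text{ primitive}:t\equiv e_0\ (R),\ |t/T-e_0|_\infty\le\rho^2\}$$
injects into $U(2T)$. For large $X$ we have $\#\cT\asymp(\rho^2T/R)^{n+1}$.

Let $g$ be the function given by abundance, extended by zero, and put
$$f(v)=\avg_{t\in\cT}g(v(t)).$$
By (a), $f=o(1)$ uniformly on $\cB_X$.

\subsection{One and two fibres}

For $t\in\cT$, evaluation at $t$ maps $V(\Z)$ onto $\Z^2$, so $\bv_f(t)$ is uniform on $\cZ$. Also $\bv_\infty(t/T)=\bv_\infty(e_0)+O(\rho^2)$. Conditioning on all but the two leading coefficients shows that the density of $\bv_\infty(t/T)$ is $\asymp\rho^{-2}$ on $S$. Thus
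\begin{equation}\label{marginal}
\text{on $S\times\cZ$, the law of $\bv(t)$ is comparable to the uniform probability measure.}
\end{equation}

For distinct $t,t'\in\cT$, let $r=r(t,t')\ll T^2$ be the greatest common divisor of the $2\times2$ minors of $(t,t')$. Below, $\Pr$ and $\avg$ refer to a uniformly chosen such pair.

\begin{lemma}\label{rlemma}
For fixed $e$ prime to $R$ and large $X$, we have $\Pr(e\mid r)\ll e^{-n}$. Uniformly in $e\ge1$, we have $\Pr(e\mid r)\ll_\Omega\min\{e^{-1}+T^{-1},e^{-1/2}\}$. Consequently $\avg\psi(r)\ll1$ for large $X$.
\end{lemma}

\begin{proof}
For given $t$, the condition $e\mid r$ puts $t'$ in a sublattice of index $e^n$ containing $e\Z^{n+1}$. This gives the first bound. The sublattice has $O(T^{n+1}e^{-n}+T^n)$ points of size $O(T)$. Together with $r\ll T^2$, this gives the second bound. By (c) we have $\theta(e)\ll_\Omega3^{\omega(e)}/e$. So the second bound controls the tail of $\avg\psi(r)=\sum_e\theta(e)\Pr(e\mid r)$, and the first bound and (c) control the rest.
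\end{proof}

Partition $S$ into equal {\it fine} squares of side between $Z^{-\delta}$ and $2Z^{-\delta}$. For a function $\gamma$ on $\Omega(Z)$, define $\gamma_Q$ on $S\times\cZ$ by $\gamma_Q(x,y)=\gamma_{S',Q}(y)$, where $S'$ is the fine square containing $x$. Extend it by zero.

\begin{lemma}\label{pair}
Suppose $|\gamma|\le X^{o(1)}$ and $Rr\mid Q$. Then, uniformly in $t\ne t'$,
$$\E\,\gamma(v(t))\gamma(v(t'))=\bE\,\gamma_Q(\bv(t))\gamma_Q(\bv(t'))+o(1).$$
Similarly, $\E\,\gamma(v(t))=\bE\,\gamma_R(\bv(t))+o(1)$.
\end{lemma}

\begin{proof}
The image of $V(\Z)$ under ${\rm ev}:v\mapsto(v(t),v(t'))$ contains $r\Z^4$. To see this, choose integral coordinates in which $t=e_0$ and $t'=ce_0+re_1$, with $(c,r)=1$. The monomials $t_0^{j-1}t_1$ and $t_1^j$ vanish at $t$, and their values at $t'$ have greatest common divisor $r$. Now use this for $j=4h,6h$, and exchange $t$ and $t'$.

A nonempty fibre of ${\rm ev}$ on $\bar v+RV(\Z)$ is a translate of a lattice with a basis of size $T^{O(1)}$, while $\Phi(v^\natural)$ varies on scales $\gg_\Omega Y^2$. Comparing the sum over the fibre with an integral gives
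$$\E\,1_{{\rm ev}(v)=(y,y')}=Z^{-10}\pi_f(y,y')\bigl(\pi_\infty(y^\natural,y'^\natural)+O(T^{O(1)}Y^{-2})\bigr).$$
Here $\pi_f$ and $\pi_\infty$ are the densities of the finite and real parts of $(\bv(t),\bv(t'))$. The function $\pi_f$ is periodic modulo $Rr$ and bounded by $T^{O(1)}$. The function $\pi_\infty$ has Lipschitz constant $T^{O(1)}$. Replacing $\pi_\infty$ by a constant on each product of two fine squares therefore changes both sides of the claimed formula by $O(Z^{-\delta}X^{o(1)})$, and makes their main terms equal. The proof for one fibre is the same.
\end{proof}

Apply Lemma~\ref{pair} to $g$, with $Q=Rr$. By \eqref{marginal}, Cauchy--Schwarz and (b), the correlation at $(t,t')$ is $O(\psi(r))$. The terms with $t=t'$ contribute $O_\Omega(L(X)^2/\#\cT)=o(1)$ to $\E f^2$. So (a) and Lemma~\ref{rlemma} give, for large $X$,
\begin{equation}\label{moments}
\E f\ge c_1,\qquad \E f^2\le C_1,
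\end{equation}
where $c_1,C_1>0$ do not depend on the cell.

\subsection{Approximation by step functions}

To compare $f$ with the weak limit $\beta$, we show that $f$ is close to a function of bounded complexity. Given integers $k,J\ge2$, put $M=R\cdot(k^4)!$, and divide $S$ into $J^2$ equal {\it coarse} squares. Choose the fine partition to refine this one. For $x$ in a coarse square $S'$, let $F(x,y)=g_{S',M}(y)$, and extend $F$ by zero. By (b), $F$ is bounded independently of $X$. Put
$$g^\flat(y)=F(y^\natural,y),\qquad f^\flat(v)=\avg_{t\in\cT}g^\flat(v(t)).$$

\begin{lemma}\label{compact}
For every $\eps>0$ there are $k,J$ such that $\limsup_X\E(f-f^\flat)^2\le\eps^2$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\Omega$. Put $Q=\lcm(M,Rr)$. We first show that for every coarse square $S'$,
\begin{equation}\label{bessel}
\avg\|g_{S',Q}-g_{S',M}\|^2\ll(\log k)^3/k+o(1),
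\end{equation}
with an implied constant independent of $J$.

Let $\psi_k(r)=\prod_{p\mid r,\,p>k^4}(1+3/p)$. By (c), $\psi(Q/R)\ll(\log k)^3\psi_k(r)$. Lemma~\ref{rlemma} gives
$$\avg\psi_k(r)=1+O(1/k),\qquad\avg\psi_k(r)^2\ll1.$$
Let $r_1,\dots,r_k$ be independent copies of $r$, with corresponding moduli $Q_i$. By Lemma~\ref{rlemma} and the divisor bound,
$$\Pr\bigl((r_1,r_2)>k^4\bigr)\le\sum_{e>k^4}\Pr(e\mid r)^2\ll k^{-4}+T^{-1}\avg\tau(r)=k^{-4}+o(1).$$
So outside an event of probability $O(k^{-2})+o(1)$, we have $(Q_i,Q_j)=M$ for all $i\ne j$. In that case the functions $g_{S',Q_i}-g_{S',M}$ are projections of $g_{S',Mr_1\cdots r_k}$ onto disjoint sets of characters. Since $Mr_1\cdots r_k=X^{o(1)}$, Bessel's inequality and (b) give
$$\sum_{i=1}^k\|g_{S',Q_i}-g_{S',M}\|^2\ll(\log k)^3\prod_{i=1}^k\psi_k(r_i).$$
The right side has mean $O((\log k)^3)$. On the exceptional event, bound the $i$th term by $O((\log k)^3\psi_k(r_i))$ and apply Cauchy--Schwarz. Dividing by $k$ gives \eqref{bessel}.

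Now apply Lemma~\ref{pair} to $g-g^\flat$. As $(g^\flat)_Q=F+O(Z^{-1})$, we obtain
$$\E(f-f^\flat)^2=\avg\bE\,(g_Q-F)(\bv(t))\,(g_Q-F)(\bv(t'))+o(1).$$
Each term is $O(\psi(Q/R))$, by \eqref{marginal} and (b). The pairs $t,t'$ that make an angle less than $\sigma$ have proportion $O(\sigma)+o(1)$. By Cauchy--Schwarz they contribute $O_k(\sigma^{1/2})+o(1)$.

For the other pairs, $\pi_\infty$ has Lipschitz constant $O_\sigma(1)$. Let $G$ be obtained by averaging $g_Q$ over each coarse square. Replacing $g_Q$ by $G$ changes the term by $O_\sigma(\psi(Q/R)/J)$. After this replacement the term is $O(\|G-F\|^2)$ by \eqref{marginal}, with no dependence on $\sigma$. So \eqref{bessel} gives
$$\limsup_X\E(f-f^\flat)^2\ll(\log k)^3/k+O_k(\sigma^{1/2})+O_{k,\sigma}(1/J).$$
Choose $k$, then $\sigma$, then $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{crit}}

Regard $f^\flat$ as the nonnegative function $\avg_tF(\bv(t))$ of $\bv$. Each function $F(\bv(t))$ is bounded and depends only on $\bv_\infty$ and $\bv_f\bmod M$. It is locally constant away from a bounded number of real hyperplanes. Weak convergence is uniform on such functions and on products of two of them. Since $f=o(1)$ on $\cB_X$, Lemma~\ref{compact} and \eqref{moments} give, up to errors $o(1)$,
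$$\bE\,\beta f^\flat=\E\,1_{\cB_X}f^\flat\le\eps,\qquad\bE f^\flat\ge c_1-\eps,\qquad\bE(f^\flat)^2\le(C_1^{1/2}+\eps)^2.$$
Split $\bE f^\flat$ according to whether $\beta\ge\kappa$, and use \eqref{dense}. This yields
$$c_1-\eps\le\eps/\kappa+\xi^{1/2}(C_1^{1/2}+\eps).$$
Letting $\eps\to0$ gives $\xi\ge c_1^2/C_1$. But $c_1$ and $C_1$ do not depend on the cell, so $\xi$ could have been chosen smaller than this. The contradiction proves the theorem.\hfill$\Box$

\section{Counting curves: Proof of Theorem~\ref{abund}}\label{count}

Fix a regular cell. Implied constants are now absolute unless marked otherwise, and $Z$ is large in terms of the cell and of all auxiliary choices. The subscript $\Omega$ also allows dependence on those choices and on $\eps$.

\subsection{Divisors of the discriminant}

\begin{lemma}\label{tail}
Let $P\ge5$. Among the pairs with $0<|A|\le cZ^2$, $0<|B|\le cZ^3$ and $\Delta\ne0$, there are $O_{c,\eps}(Z^5/P+Z^{4+\eps})$ such that $p^2\mid\Delta$ for some prime $p>P$.
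\end{lemma}

\begin{proof}
Let constants depend on $c$ and $\eps$. If $p\mid A$ then $p\mid B$, and there are $O(Z^5/p^2)$ such pairs. If $p\nmid A$, then $B$ lies in at most two classes modulo $p^2$, giving $O(Z^5/p^2+Z^2)$ pairs. We sum this last bound over $p\le Z^2$. If $p>Z^2$, then $\Delta=jp^2$ with $0<|j|\ll Z^2$. For each $A$ and $j$, the equation $27B^2-jp^2=-4A^3$ has $O(Z^\eps)$ solutions with $|B|,p\ll Z^3$, by the standard bound for representations by a binary quadratic form \cite{Est}.
\end{proof}

\begin{lemma}\label{weil}
Let $Q\ll_\Omega Z^\delta$ be a multiple of $R$, let $m\asymp_\Omega Z^3$ be squarefree, and let $S'\subset S$ be a square. The number of $(A,B)\equiv y\pmod Q$ with $(A,B)^\natural\in S'$ and $m\mid\Delta$ is
$$\frac{Z^5\area(S')}{Q^2}\,\frac{(m,Q)}m\,1_{(m,Q)\mid\Delta(y)}+O_\Omega(Q^2Z^{3/2+\eps}).$$
\end{lemma}

\begin{proof}
We may assume $(m,Q)\mid\Delta(y)$. Put $m_1=m/(m,Q)$, which is prime to $Q$ and hence to $6$. For $p\mid m_1$, the map $s\mapsto(-3s^2,2s^3)$ is a bijection from $\Z/p\Z$ onto the solutions of $\Delta\equiv0\pmod p$. By Weil's bound, the sum of a nontrivial additive character over these solutions has absolute value at most $2\sqrt p$.

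Expand the indicator function of our congruences in additive characters modulo $m_1Q$. The zero frequency gives the main term, with an acceptable error. The coefficient at $(j_1,j_2)$ has absolute value at most $\tau(m_1)m_1^{-3/2}(j_1,j_2,m_1)^{1/2}$. Take $|j_i|\le m_1Q/2$. The corresponding sum over $A$ or $B$ is $O(m_1Q/|j_i|)$ if $j_i\ne0$, and $O_\Omega(Z^3)$ otherwise. So the nonzero frequencies contribute
$$\ll_\Omega Z^\eps m_1^{-3/2}\,m_1Q\,(m_1Q+Z^3)\ll_\Omega Q^2Z^{3/2+\eps},$$
as required.
\end{proof}

Let $d=\ell^2$ and $d'$ be as in Section~\ref{four}, and put $\Lambda=dd'R/\varphi(R)$. Let $\{e,e'\}=\{d,d'\}$, let $s$ be an integer prime to $dd'$, and let $\mu>0$; none of these depends on $Z$. Define $\nu=\nu_{e,s,\mu}$ on $\Omega(Z)$ as follows. It vanishes unless $e\mid\Delta$ and $(A,dd')=1$. In that case it is $\Lambda$ times the number of squarefree $m\in[\mu Z^3,4\mu Z^3]$ such that
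$$(m,Rdd')=1,\qquad m\mid\Delta,\qquad e'\mid(9B+sm)^2+12A^3.$$
The divisor bound gives $\nu\ll_\Omega L_0(Z)$.

\begin{lemma}\label{major}
The function $\nu$ satisfies {\rm(b)} with an absolute constant and with
$$\psi(r)=(r,dd')\prod_{p\mid r,\ p\nmid Rdd'}(1+3/p).$$
This $\psi$ satisfies {\rm(c)} for $n=1$ with an absolute constant. The restriction of $\nu$ to the pairs that are not $e$-clean has mass $O(1/N)$.
\end{lemma}

\begin{proof}
Let $Q\ll_\Omega Z^\delta$ be a multiple of $Rdd'$, and let $S'$ have side at least $Z^{-\delta}$. For $y=(A,B)\in\cZ$, put $\lambda(y)=e$ if $e\mid\Delta$ and $(A,dd')=1$, and $\lambda(y)=0$ otherwise. If $\lambda(y)=0$ then $\nu_{S',Q}(y)=0$.

Otherwise the condition modulo $e'$ confines $m$ to at most two classes, because $e'$ is an odd prime power prime to $12As$. Sum Lemma~\ref{weil} over these $m$. After normalization the total error is $O_\Omega(Z^{6\delta-1/2+\eps})=o(1)$. The main term is at most
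$$\Lambda\sum_c\ \sum_{m:\ c\mid m}\frac cm,$$
where $c$ runs over the squarefree divisors of $(Q,\Delta(y))$ prime to $Rdd'$. Each inner sum is $O(\varphi(R)/(Re'))$. Hence
\begin{equation}\label{pointwise}
\nu_{S',Q}(y)\ll\lambda(y)\prod_{p\mid Q,\ p\nmid Rdd'}\bigl(1+1_{p\mid\Delta(y)}\bigr).
\end{equation}

Take $Q=Rrdd'$, and pass to the conditional expectation modulo $Rr$. The factors in \eqref{pointwise} are independent, and the factor at $p$ has mean square $1+3/p$. The curve $\Delta=0$ is smooth where $A$ is a unit, so the conditional expectation of $\lambda$ has mean square at most $(r,e)$. This proves (b). For (c), we have
$$\sum_j\theta(j)/j\le3\cdot2\cdot\prod_p(1+3/p^2).$$

It remains to treat the pairs that are not clean. By \eqref{pointwise} with $Q=R\ell^3d'^2$, those with $(\Delta/e,dd')>1$ have mass $O(1/\ell+1/d')$. By \eqref{pointwise} with $Q=Rdd'p^2$, those with $p^2\mid\Delta$ have mass $O(p^{-2})$, uniformly for $N<p\le Z^{\delta/3}$ with $p\nmid dd'$. The larger primes contribute $o(1)$, by Lemma~\ref{tail} and the divisor bound.
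\end{proof}

\subsection{Both root numbers}

\noindent{\bf Proof of Theorem~\ref{abund}(i):}
Put $q=9R$ and $\mu=\rho/q$. Choose a prime $\ell\equiv-1\pmod{q^2}$ and a prime $d'\equiv1\pmod{q^2}$ with $d'<d=\ell^2$. By the prime number theorem in progressions, we can make $(d-d')/d'$ as small as we like in terms of the cell. The integer $q'=(d-d')/q$ is divisible by $q$ and prime to $dd'$.

Let $S_0$ be the square of side $\rho$ concentric with $S$. A {\it seed} is a triple $(A,B,m)$ such that:
\begin{itemize}
\item $(A,B)\in\Omega(Z)$, $(A,B)^\natural\in S_0$ and $(A,dd')=1$;
\item $m\in[\mu Z^3,2\mu Z^3]$ is squarefree and prime to $Rdd'$;
\item $dm\mid\Delta(A,B)$ and $d'\mid(9B+qm)^2+12A^3$.
\end{itemize}
Give each seed the mass $\Lambda R^2/(Z^5\area(S))$. For a given $m$, the conditions at $R$, $d$ and $d'$ define $\varphi(d)\varphi(d')$ classes of $(A,B)$ modulo $Rdd'$. By Lemma~\ref{weil}, the total mass of the seeds is
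\begin{equation}\label{seeds}
\frac\Lambda4\,\frac{\varphi(d)\varphi(d')}{(dd')^2}\sum_m\frac1m+o(1)\gg1.
\end{equation}

Apply Lemma~\ref{identity} to a seed, with $x_1=9B$, $D=12A^3$ and $u=3\Delta(A,B)/(dm)$. All the $x_i$ are congruent modulo $9R$, so the $B_i=x_i/9$ are integers congruent to $B$ modulo $R$. We have $|B_2-B_1|\le\frac29\rho Z^3$, so $(A,B_2)\in\Omega(Z)$. The first two equations of \eqref{rows} now give
$$q'|u|,\ q'|u'|\ \le\ \frac{3\sup_S|\Delta|}\rho\cdot\frac{d-d'}{d'}\,Z^3\ \le\ \rho Z^3$$
by the choice of $d'$. Hence $|B_3-B_1|$ and $|B_4-B_2|$ are at most $\frac19\rho Z^3$, and all four pairs lie in $\Omega(Z)$.

We now bound the distribution of each of the four pairs, counting seeds with weight $\Lambda$. A seed is determined by $(A,B_1,m)$, and also by $(A,B_2,m)$. So the first two distributions are bounded by
$$\nu_1=\nu_{d,q,\mu},\qquad\nu_2=\nu_{d',-q,\mu}.$$
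By Lemma~\ref{major}, after discarding seeds of mass $O(1/N)$ we may assume that the first pair is $d$-clean and the second is $d'$-clean.

Let $\Delta_0$ be the part of $3\Delta$ composed of primes $p\le N$, taken with the sign of $\Delta$. By regularity it is constant on the cell. For the remaining seeds, $u/\Delta_0$ and $u'/\Delta_0$ are positive, squarefree and prime to $Rdd'$. Both $m$ and $|\Delta|$ vary by a factor of at most $2$. So these two integers lie in fixed intervals $[\mu_3Z^3,4\mu_3Z^3]$ and $[\mu_4Z^3,4\mu_4Z^3]$. Since $x_1=x_3-q'u$ and $x_2=x_4-q'u'$, the seed is determined by $(A,B_3,u)$, and also by $(A,B_4,u')$. By \eqref{rows}, the last two distributions are therefore bounded by
$$\nu_3=\nu_{d',-q'\Delta_0,\mu_3},\qquad\nu_4=\nu_{d,-q'\Delta_0,\mu_4}.$$
After discarding further seeds of mass $O(1/N)$, the third pair is $d'$-clean and the fourth is $d$-clean.

If $N$ exceeds an absolute constant, the surviving seeds have mass $\gg1$ by \eqref{seeds}. By Proposition~\ref{product}, each of them yields a pair $(A,B_i)$ with the prescribed root number. Select one such pair for each seed, and let $g(y)$ be $\Lambda$ times the number of seeds for which $y$ was selected. Then $g$ has mass $\gg1$, and $g\le\nu_1+\nu_2+\nu_3+\nu_4$. Conditions (a)--(c) follow from the divisor bound and Lemma~\ref{major}.\hfill$\Box$

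\subsection{Rank one}

In each family below, the valuations of $A$ and $B$ are constant at the primes $p\le N$, and the equation is minimal at all other primes. So after a fixed rescaling $(A,B)\mapsto(c^{-4}A,c^{-6}B)$ we have a large family. By Lemma~\ref{tail}, its density is the product of its local densities.

\begin{lemma}\label{pairing}
Let $E$ run over such a family, with $(A,B)^\natural$ in a fixed closed rectangle on which $AB\Delta\ne0$. Let $E'$ be a fixed quadratic twist of $E$. Suppose that the curves $E'$ also form a large family, and that $w(E)w(E')=-1$ throughout. Then for a proportion at least $3/4-o(1)$, one of $E,E'$ has algebraic and analytic rank one and the other has algebraic and analytic rank zero.
\end{lemma}

\begin{proof}
Curves with rational $5$-torsion have density zero \cite{Duke}. For the others, Theorem~\ref{DD} shows that $\#\Sel_5(E)+\#\Sel_5(E')$ is either $1+5$ or at least $25+5$. Its average is at most $12+o(1)$ by Theorem~\ref{BS}. So it equals $6$ for a proportion at least $3/4-o(1)$. In that case the $5^\infty$-Selmer coranks are $0$ and $1$, by the Cassels--Tate pairing, and Theorem~\ref{conv} applies.
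\end{proof}

\noindent{\bf Proof of Theorem~\ref{abund}(ii):}
Let $K$ have discriminant $D_K$ and character $\chi$. Take $N\ge|D_K|$, and fix a prime $\ell>N$ with $\chi(\ell)=-1$. Consider two families in the cell. In the first, $p^2\nmid\Delta$ for all $p>N$. In the second, $\ell^2\,\|\,\Delta$, $\ell\nmid A$, and $p^2\nmid\Delta$ for all other $p>N$. Their relative densities are $\gg1$ and $\gg\ell^{-2}$.

Let $E'$ be the twist of $E$ by $D_K$. In both families all bad primes $p>N$ are multiplicative. So
$$w(E)w(E')=\pm\prod_{p\mid\Delta,\ p>N}\chi(p),$$
with a sign depending only on the cell. Let $\Delta_1>0$ be the part of $\Delta$ composed of primes $p>N$. The product equals $\chi(\Delta_1)$ in the first family and $-\chi(\Delta_1)$ in the second. By regularity, $\chi(\Delta_1)$ is constant on the cell. Hence Lemma~\ref{pairing} applies to one of the two families.

Let $g$ be the indicator function of the members of that family that satisfy the conclusion of the lemma, multiplied by $\ell^2$ if it is the second family. These curves have algebraic and analytic rank one over $K$. The function $g$ has mass $\gg1$, and
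$$g\le1+\ell^2\,1_{\ell^2\mid\Delta,\ \ell\nmid A}.$$
Counting lattice points in residue classes gives (b) with $\psi(r)=(r,\ell^2)$. For this $\psi$ we have $\sum_e\theta(e)/e\le3$.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{abund}(iii):}
Choose distinct primes $\ell_1,\ell_2\equiv1\pmod R$ with ratio close to $1$. Consider the pairs $(A,B)\equiv\bar z\pmod R$ such that
$$(\ell_1^2A,\ell_1^3B)^\natural\in S_0,\qquad\Bigl(\frac\Delta{\ell_1}\Bigr)\Bigl(\frac\Delta{\ell_2}\Bigr)=-1,\qquad p^2\nmid\Delta\ \text{ for all }p>N.$$
Each value $\pm1$ of $\bigl(\frac\Delta{\ell_i}\bigr)$ has local density $\frac12(1-1/\ell_i)$. So there are $\gg\ell_1^{-5}\,\#\Omega(Z)$ such pairs. If $\ell_2/\ell_1$ is close enough to $1$, both $(\ell_1^2A,\ell_1^3B)$ and $(\ell_2^2A,\ell_2^3B)$ lie in $\Omega(Z)$.

The character $\bigl(\frac\cdot{\ell_i}\bigr)$ is trivial on $-1$ and on all primes $p\le N$. By the formula for the root number of a twist coprime to the conductor, the twist of $E_{A,B}$ by $\ell_i$ has root number $\bigl(\frac\Delta{\ell_i}\bigr)w(E_{A,B})$. The two twists thus have opposite root numbers, and Lemma~\ref{pairing} applies to them.

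Let $g$ equal $\ell_i^5$ at those pairs $(\ell_i^2A,\ell_i^3B)$ whose curve has the prescribed algebraic and analytic rank, and $0$ elsewhere. Then $g$ has mass $\gg1$, and
$$g(A,B)\le\sum_{i=1}^2\ell_i^5\,1_{\ell_i^2\mid A,\ \ell_i^3\mid B}.$$
The conditional expectation of the $i$th term modulo $Rr$ has mean square $(r,\ell_i^2)(r,\ell_i^3)$. So (b) holds with $\psi(r)=(r,\ell_1^3\ell_2^3)^2$. For $n\ge2$ we have $\sum_e\theta(e)e^{-n}\le16$.\hfill$\Box$

\bigskip
This completes the proofs of Theorems~\ref{main}, \ref{quad} and~\ref{higher}.

\begin{remark}{\em
For $n=1$ the last sum grows with $\ell_1$ and $\ell_2$. This is why twisting does not suffice for surfaces and Proposition~\ref{product} is needed. To obtain fibres of rank one over $\Q$ in Theorem~\ref{main} by this method, one would need a Selmer average with the weight $\nu$. That weight involves divisors of size $|\Delta|^{1/2}$, which Theorem~\ref{BS} does not reach.}
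\end{remark}

\begin{thebibliography}{99}
\bibitem{BS3} M.~Bhargava and A.~Shankar, Ternary cubic forms having bounded invariants, and the existence of a positive proportion of elliptic curves having rank 0, {\it Ann. of Math.} {\bf181} (2015).
\bibitem{BS5} M.~Bhargava and A.~Shankar, The average size of the 5-Selmer group of elliptic curves is 6, and the average rank is less than 1, arXiv:1312.7859.
\bibitem{BSk} M.~Bhargava and C.~Skinner, A positive proportion of elliptic curves over $\Q$ have rank one, {\it J. Ramanujan Math. Soc.} {\bf29} (2014).
\bibitem{Bor} G.~Bortolussi, Ranks of fibers in random elliptic surfaces, arXiv:2611.11432.
\bibitem{BCG} P.~Borwein, S.~Choi and H.~Ganguli, Sign changes of the Liouville function on quadratics, {\it Canad. Math. Bull.} {\bf56} (2013).
\bibitem{BLS} T.~Browning, P.~Le Boudec and W.~Sawin, The Hasse principle for random Fano hypersurfaces, {\it Ann. of Math.} {\bf197} (2023).
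\bibitem{BST} T.~Browning, E.~Sofos and J.~Ter\"av\"ainen, Bateman--Horn, polynomial Chowla and the Hasse principle with probability 1, arXiv:2212.10373.
\bibitem{CS} J.~W.~S.~Cassels and A.~Schinzel, Selmer's conjecture and families of elliptic curves, {\it Bull. London Math. Soc.} {\bf14} (1982).
\bibitem{Des} J.~Desjardins, On the variation of the root number in families of elliptic curves, {\it J. London Math. Soc.} {\bf99} (2019).
\bibitem{Diao} Y.~Diao, Average root numbers in two isotrivial families of elliptic curves, arXiv:2608.10702.
\bibitem{DD} T.~Dokchitser and V.~Dokchitser, On the Birch--Swinnerton-Dyer quotients modulo squares, {\it Ann. of Math.} {\bf172} (2010).
\bibitem{Duke} W.~Duke, Elliptic curves with no exceptional primes, {\it C. R. Acad. Sci. Paris} {\bf325} (1997).
\bibitem{Est} T.~Estermann, Einige S\"atze \"uber quadratfreie Zahlen, {\it Math. Ann.} {\bf105} (1931).
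\bibitem{Hel} H.~A.~Helfgott, On the behaviour of root numbers in families of elliptic curves, arXiv:math/0408141.
\bibitem{Man} E.~Manduchi, Root numbers of fibers of elliptic surfaces, {\it Compositio Math.} {\bf99} (1995).
\bibitem{Maz} B.~Mazur, The topology of rational points, {\it Experiment. Math.} {\bf1} (1992).
\bibitem{Mer} J.~Merikoski, On primes represented by $aX^2+bY^3$, preprint, 2025.
\bibitem{Notes} Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI, arXiv:2612.09147.
\bibitem{OAI} OpenAI, The Selmer converse for elliptic curves at every prime, preprint, September 2026, {\tt github.com/openai/math}.
\bibitem{Roh} D.~Rohrlich, Variation of the root number in families of elliptic curves, {\it Compositio Math.} {\bf87} (1993).
\bibitem{SS} A.~Skorobogatov and E.~Sofos, Schinzel Hypothesis on average and rational points, {\it Invent. Math.} {\bf231} (2023).
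\bibitem{Ter} J.~Ter\"av\"ainen, On the Liouville function at polynomial arguments, {\it Amer. J. Math.} {\bf146} (2024).
\end{thebibliography}

\end{document}
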